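\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{alg}[prop]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimal Regularity of Convex Integration Solutions]{Optimal Sobolev Regularity of Convex Integration Solutions in Elasticity with Affine Dirichlet Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fractional Sobolev spaces in which several multi-well problems from the theory of shape-memory alloys can be solved with affine data in $\inte(K^{lc})$. R\"uland, Zillinger and Zwicknagl obtained solutions with $\nabla u\in W^{s,p}$ for $sp$ below a small constant. For every such datum we construct one Lipschitz solution with $\nabla u\in W^{s,p}$ for all $sp<1$. This range is optimal. The result covers weak isometric immersions in every dimension, the geometrically linear hexagonal-to-rhombic and cubic-to-orthorhombic transformations, and the geometrically nonlinear two-well problem. For the last of these it shows that the $BV$ rigidity theorem of Dolzmann and M\"uller is sharp on the Sobolev scale.
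\end{abstract}

\maketitle

\section{Introduction}

In this article we ask how regular a convex integration solution of a multi-well problem can be.

When a shape-memory alloy is cooled, its crystal structure changes from the symmetric \emph{austenite} to one of several equivalent variants of \emph{martensite}. In the variational theory \cite{BJ92} the variants correspond to the wells of a stored energy. Stress-free configurations are the maps whose gradient lies in the union $K$ of the wells. With affine boundary data this leads to the problem
\begin{equation}\label{eq:incl}
\nabla u\in K\ \text{ a.e. in }\Omega,\qquad u(x)=Mx\ \text{ in }\R^n\setminus\Omega .
\end{equation}
If $M$ lies in the (relative) interior of the lamination convex hull $K^{lc}$, convex integration and the Baire category method produce many Lipschitz solutions \cite{MS99,DaM99}. Under assumptions of finite surface energy, on the other hand, several of these inclusions are rigid \cite{DM95,R16}. The question of where flexibility ends between these two regimes was raised in \cite{RZZ20,RTZ19}.

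\subsection{The main result}
We consider four model problems. The first three are those of \cite{RZZ18}, and the fourth is that of \cite{DPR20}.
\begin{itemize}
\item[(a)] \emph{Weak isometric immersions.} Here $K=O(n)$ with $n\ge2$.
\item[(b)] \emph{The hexagonal-to-rhombic transformation.} Here $n=2$ and
\[
K_h=\left\{\begin{pmatrix}1&0\\0&-1\end{pmatrix},\ \frac12\begin{pmatrix}-1&\pm\sqrt3\\ \pm\sqrt3&1\end{pmatrix}\right\}+\Skew(2).
\]
\item[(c)] \emph{The cubic-to-orthorhombic transformation.} Here $n=3$, $\delta\neq0$ and $K_{co}=\{e^{(1)},\dots,e^{(6)}\}+\Skew(3)$, where the pairs $e^{(1)},e^{(2)}$, then $e^{(3)},e^{(4)}$, then $e^{(5)},e^{(6)}$ are
\[
\begin{pmatrix}1&\pm\delta&0\\ \pm\delta&1&0\\0&0&-2\end{pmatrix},\quad
\begin{pmatrix}1&0&\pm\delta\\0&-2&0\\ \pm\delta&0&1\end{pmatrix},\quad
\begin{pmatrix}-2&0&0\\0&1&\pm\delta\\0&\pm\delta&1\end{pmatrix}.
\]
\item[(d)] \emph{The nonlinear two-well problem.} Here $n=2$, $\delta\ne0$ and
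\[
K_{tw}=SO(2)F_+\cup SO(2)F_-,\qquad F_\pm=\begin{pmatrix}1&\pm\delta\\0&1\end{pmatrix}.
\]
\end{itemize}
In (b) and (c) interiors are taken among trace-free matrices, and in (d) among matrices of determinant one.

\begin{thm}\label{thm:main}
Let $K$ be one of the sets in (a)--(d), let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and let $M\in\inte(K^{lc})$.
\begin{itemize}
\item[(i)] There is a Lipschitz solution $u$ of \eqref{eq:incl} such that $\nabla u-M\in W^{s,p}(\R^n)$ for all $s\in(0,1)$ and $p\in[1,\infty)$ with $sp<1$.
\item[(ii)] If $s\in(0,1)$ and $sp\ge1$, no Lipschitz solution of \eqref{eq:incl} satisfies $\nabla u\in W^{s,p}(\Omega)$.
\end{itemize}
\end{thm}

We compare this with earlier work.
\begin{itemize}
\item R\"uland, Zillinger and Zwicknagl \cite{RZZ18}, building on \cite{RZZ20}, proved existence for $sp<\theta_0$ in the cases (b), (c) and $O(2)$, $O(3)$. Their $\theta_0>0$ is a small number determined by covering constants. Della Porta and R\"uland \cite{DPR20} obtained the same type of result for (d). Theorem \ref{thm:main} replaces $\theta_0$ by its optimal value $1$ in all these cases.
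\item To our knowledge, the full range $sp<1$ was previously available only through explicit constructions. These are the origami maps of Dacorogna, Marcellini and Paolini, in the plane or with zero data \cite{DMP08a,DMP08b}, and a symmetric solution for $K_h$ with $M=0$ \cite[Appendix]{RZZ20}. Case (a) confirms the expectation, stated in \cite{RZZ18}, that the origami results hold for all $n$ and all interior data.
\item For $K_{tw}$, maps with $\nabla u\in K$ and $\nabla u\in BV$ are locally simple laminates \cite{DM95}. By (i), $BV$ cannot be weakened here to $\bigcap_{s<1}W^{s,1}$. Part (ii) is a simple consequence of known facts and concerns only the Dirichlet problem. The new content is (i).
\end{itemize}

In \cite{RZZ18} each step multiplies the interfacial area and the error by fixed factors, and $\theta_0$ records their competition. Our argument starts from a different observation. A gradient at distance $t$ from a well is corrected by needles of volume fraction $t$, at a cost $t^{1-\sigma}$ in $W^{\sigma,1}$. A step may therefore create very many interfaces, provided that it brings the gradient exponentially close to the wells away from a thin layer. The difficulty is that near the boundary of $K^{lc}$ there is no room to cut off a laminate. We create this room by coating the laminated region with a thin layer whose gradient lies further inside the hull, and we argue by induction over the faces of the hull. The case $K=O(n)$ is treated separately, by means of Brehm's extension theorem \cite{Br81}.

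\subsection{Outline of the article}
Section \ref{sec:ass} states two assumptions on geometrically linear wells and a general regularity theorem. Section \ref{sec:rep} contains the replacement constructions, which do not depend on the wells. Section \ref{sec:alg} sets up the convex integration algorithm and proves the general theorem. Section \ref{sec:ex} treats the examples (a)--(d).

\section{Assumptions on the Geometry of the Wells}\label{sec:ass}

Let $n\geq 2$, let $\V$ be the space of trace-free $n\times n$ matrices, and write $e(M)=\frac12(M+M^t)$. Let $m=n(n+1)/2$, let $e^{(1)},\dots,e^{(m)}\in\V$ be symmetric and affinely independent, and put
\[
K=\{e^{(1)},\dots,e^{(m)}\}+\Skew(n).
\]
For $M\in\V$ we denote by $\mu_1(M),\dots,\mu_m(M)$ the barycentric coordinates of $e(M)$. They are affine functions of $M$, with linear parts $\dot\mu_l$. The set $U=\{M\in\V:\mu_l(M)>0\text{ for all }l\}$ is the relative interior of the convex hull of $K$.

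\subsection{The assumptions}
We require the following for all $i\ne j$.
\begin{itemize}
\item[(A1)] There is a rank-one matrix with symmetric part $e^{(j)}-e^{(i)}$.
\item[(A2)] There is a rank-one matrix $X_{ij}\in\V$ with $\dot\mu_l(X_{ij})>0$ for all $l\notin\{i,j\}$.
\end{itemize}
Thus the wells are pairwise compatible, and from each edge of the simplex some rank-one direction points into its interior. We normalise $X_{ij}$ and fix $\beta\in(0,\frac14]$ so that $|\dot\mu_l(X_{ij})|\le1$ for all $l$ and $\dot\mu_l(X_{ij})\ge4\beta$ for $l\notin\{i,j\}$.

By (A1) and transposition there are $S_{ij}\in\Skew(n)$ such that both matrices $D_{ij}^\pm=e^{(j)}-e^{(i)}\pm S_{ij}$ have rank one. As in \cite{RZZ18}, the choice of sign will keep the skew part bounded. Let
\[
Z=\Big\{\sum_{i\neq j}z_{ij}S_{ij}:|z_{ij}|\le1\Big\},\qquad d(M)=\dist(M-e(M),Z).
\]
A subset of $U$ on which $d$ is bounded is bounded. For every $M$ and $\gamma\in[0,1]$ we have
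\begin{equation}\label{eq:sign}
d(M+\gamma D_{ij}^\pm)\le d(M)\quad\text{for one of the two signs}.
\end{equation}
Indeed, take the sign opposite to that of the coefficient $z_{ij}$ of a nearest point in $Z$.

\subsection{The regularity result}

\begin{thm}\label{thm:gen}
Assume (A1) and (A2). For every bounded Lipschitz domain $\Omega$ and every $M\in U$ there is a Lipschitz solution of \eqref{eq:incl} with $\nabla u-M\in W^{\sigma,1}(\R^n)$ for all $\sigma\in(0,1)$.
\end{thm}

\section{The Replacement Constructions}\label{sec:rep}

\subsection{Weights and patterns}
For $\sigma\in(0,1)$, the \emph{$\sigma$-weight} of a bounded open set $G$ is
\[
W_\sigma(G)=\int_G\dist(x,\partial G)^{-\sigma}\,dx .
\]
The weight of a family of sets is the sum of their weights. This is the quantity in Sickel's criterion \cite{Si99}. For subsets of a unit cube it increases with $\sigma$ and dominates the volume.

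\begin{lem}\label{lem:weight}
\begin{itemize}
\item[(i)] If $|\{x\in G:\dist(x,\partial G)<r\}|\le Pr$ for all $r>0$, then $W_\sigma(G)\le(1-\sigma)^{-1}P^\sigma|G|^{1-\sigma}$.
\item[(ii)] For open subsets $G$ of a fixed bounded set and matrices $H_G$,
\[
\Big\|\sum_GH_G1_G\Big\|_{W^{\sigma,1}(\R^n)}\le C_\sigma\sum_G|H_G|W_\sigma(G).
\]
\end{itemize}
\end{lem}

\begin{proof}
For (i), note that $W_\sigma(G)\le\sigma\int_0^\infty r^{-\sigma-1}\min(Pr,|G|)\,dr$. For (ii), use $\int_{\R^n\setminus G}|x-y|^{-n-\sigma}dy\le C_\sigma\dist(x,\partial G)^{-\sigma}$ for $x\in G$.
\end{proof}

We use the Whitney decomposition of $G$ into dyadic cubes $Q$ with $\diam Q\le\dist(Q,\partial G)\le4\diam Q$ \cite[Ch.~VI]{St70}. The side lengths $\ell(Q)$ of touching cubes differ by a factor of at most $4$, and each cube touches at most $12^n$ others. With $C_*=5\sqrt n$ we have $\sum_Q\ell(Q)^{n-\sigma}\le C_*W_\sigma(G)$.

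\begin{defi}
A \emph{pattern} for $M$ is a Lipschitz map $u:\R^n\to\R^n$ which equals $Mx$ outside an open unit cube $Q$ of arbitrary orientation, together with a family of \emph{cells}. The cells are countably many disjoint open subsets of $Q$, they cover $Q$ up to a null set, and $\nabla u$ is constant on each of them. A \emph{perturbation} is a divergence-free pattern for $M=0$.
\end{defi}

Suppose that a Lipschitz map has gradient $M$ on an open set $G$. We \emph{insert} the pattern $u$ in $G$ by decomposing $G$ into Whitney cubes parallel to $Q$ and adding a rescaled copy of $u-Mx$ in each. A family of cells of $\sigma$-weight $W$ then gives rise to cells of $\sigma$-weight at most $C_*W_\sigma(G)W$. Insertion in countably many disjoint sets gives a Lipschitz map as long as the gradients are uniformly bounded.

\subsection{Piecewise affine interpolation}
The next lemma is a quantitative form of a step in \cite{MS99}. The flux correction in its proof is familiar from divergence-free finite elements on Powell--Sabin splits \cite{Zh08}.

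\begin{lem}\label{lem:flat}
Let $G$ be bounded and open, let $v:\R^n\to\R^n$ be Lipschitz with $\dv v=0$ in $G$, and let $H_0\in\V$. Then there is a Lipschitz map $\tilde v$ with $\tilde v=v$ outside $G$, $\dv\tilde v=0$ in $G$ and
\[
\|\nabla\tilde v-H_0\|_{L^\infty(G)}\le C(n)\|\nabla v-H_0\|_{L^\infty(G)} .
\]
Its gradient is constant on cells which cover $G$ up to a null set and have $\sigma$-weight at most $C(n,\sigma)W_\sigma(G)$ for every $\sigma$.
\end{lem}

\begin{proof}
We may assume $H_0=0$. Consider those faces of Whitney cubes which contain no smaller face of the same dimension of another Whitney cube. Subdivide them, in order of increasing dimension, by coning from their centres. This gives a locally finite triangulation of $G$ with boundedly many simplices in each cube. Up to translation and dilation, only finitely many pairs of adjacent simplices occur.

Let $T,T'$ be simplices with a common facet $f$, and let $\nu_f$ be its unit normal pointing into $T'$. We construct a piecewise affine field $b_f$, supported in $T\cup T'$, with $\dv b_f=1_T/|T|-1_{T'}/|T'|$. Choose $q\in\inte T$ and $q'\in\inte T'$ on the normal line through the barycentre of $f$. Let $\phi$ be the hat function of this barycentre on the union of the two pyramids over $f$ with apexes $q,q'$. Then $\dv(\phi\nu_f)$ is a nonzero constant on each pyramid.

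Let $\phi_q$ be the hat function of $q$ in $T$. The map $z\mapsto\dv(\phi_qz)$ is injective on $\R^n$. It is therefore onto the $n$-dimensional space of mean-zero functions that are constant on the $n+1$ cones from $q$ over the facets of $T$. Adding a suitable $\phi_qz$, and doing the same in $T'$, makes the divergence constant on $T$ and on $T'$. Normalising gives $b_f$. As there are finitely many shapes, we can arrange $|\nabla b_f|\le C/|T|$.

Let $Iv$ be the nodal interpolant of $v$, and set
\[
\tilde v=Iv-\sum_fc_fb_f,\qquad c_f=\int_f(Iv-v)\cdot\nu_f .
\]
On each simplex $\dv\tilde v$ is constant and has integral zero. Since $|c_f|\le C|T|\|\nabla v\|_{L^\infty(G)}$, the gradient bound follows. Moreover $|\tilde v-v|\le C\|\nabla v\|_{L^\infty(G)}\dist(\cdot,\partial G)$, so $\tilde v-v$ extends by zero to a Lipschitz map. Each Whitney cube $Q$ splits into boundedly many convex polytopes on which $\tilde v$ is affine. By Lemma \ref{lem:weight}(i) each of these has weight at most $C\ell(Q)^{n-\sigma}$.
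\end{proof}

\subsection{Laminates and coated lenses}
We now fix $\theta\in(0,1)$. It is the exponent for which weights will be made small. For the other exponents $\sigma$ we only need bounds.

A rank-one matrix in $\V$ has the form $X=a\otimes b$ with $|b|=1$ and $a\perp b$. For $\Psi\in C^{1,1}$ the field $(X-X^t)\nabla\Psi$ is divergence-free, and $(X-X^t)\,b\otimes b=X$. The following lemma is a variant of Conti's construction \cite{C08}.

\begin{lem}\label{lem:lam}
Let $X\in\V$ have rank one and let $\lambda,\epsilon,\eta\in(0,1)$. There is a perturbation whose cells form two families $\mathcal G^\pm$, with gradients $H$ satisfying
\[
|H-(1-\lambda)X|\le\epsilon\lambda|X|\ \text{ on }\mathcal G^+,\qquad |H+\lambda X|\le\epsilon\lambda|X|\ \text{ on }\mathcal G^- .
\]
The cells of $\mathcal G^-$ with $H\ne-\lambda X$ have $\theta$-weight at most $\eta$. For every $\sigma$,
\[
W_\sigma(\mathcal G^+)\le C'\lambda^{1-\sigma},\qquad W_\sigma(\mathcal G^-)\le C',\qquad C'=C'(n,\theta,\sigma,\epsilon,\eta).
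\]
For $\sigma=\theta$ one can take $C'=C(\epsilon\eta)^{-\alpha_0}$, where $C,\alpha_0$ depend only on $n,\theta$.
\end{lem}

\begin{proof}
Use orthonormal coordinates $(x',y)$ with $y=x\cdot b$. Let $0<w\le T\le\frac14$, where $1/(2w)$ is an integer. Choose $\tau\in C_c^\infty((0,1)^{n-1};[0,w])$ with $\tau=w$ on $[T,1-T]^{n-1}$, $|\nabla\tau|\le Cw/T$ and $|\nabla^2\tau|\le Cw/T^2$. With $z=\dist(y,2w\Z)$, put
\begin{equation}\label{eq:Psi}
\Psi=\tfrac12(\lambda\tau-z)_+^2-\tfrac\lambda2(\tau-z)_+^2 .
\end{equation}
This function is $C^{1,1}$, and it vanishes with its gradient on the boundary of the cube $(0,1)^{n-1}\times(w,1+w)$. Divide the cube into
\[
G^+=\{z<\lambda\tau\},\qquad G^-=\{\lambda\tau<z<\tau\},\qquad G^0=\{z>\tau\}.
\]
The gradient of $v=(X-X^t)\nabla\Psi$ vanishes on $G^0$. On $G^+$ and $G^-$ it equals $(1-\lambda)X$ and $-\lambda X$ respectively, up to errors $O(\lambda|X|w/T)$. The errors are confined to the \emph{frame} $\{x'\notin[T,1-T]^{n-1}\}$.

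The sets are bounded by $O(1/w)$ Lipschitz graphs, so Lemma \ref{lem:weight}(i) gives
\begin{equation}\label{eq:wts}
\begin{gathered}
W_\sigma(G^+)\le C\lambda^{1-\sigma}w^{-\sigma},\qquad W_\sigma(G^-)\le C(1-\lambda)^{1-\sigma}w^{-\sigma},\\
W_\sigma(G^0)+W_\sigma(G^-\cap\text{frame})\le CTw^{-\sigma}.
\end{gathered}
\end{equation}
The part of $G^-$ outside the frame has weight at most $Cw^{-\sigma}$ and is kept as a cell. We apply Lemma \ref{lem:flat} in $G^+$ and in $G^-\cap\text{frame}$. Take $w/T$ comparable to a small multiple of $\epsilon$. Then choose $T$ so that $G^0$ and the cells in $G^-\cap\text{frame}$ have $\theta$-weight at most $\eta/(4C_*)$. This is possible with $1/w$ bounded by a power of $C/(\epsilon\eta)$, because $Tw^{-\theta}=T^{1-\theta}(T/w)^\theta$.

In $G^0$ we insert the same construction with $T/2$ and $w/2$, and we continue indefinitely. In the $k$-th repetition the $\sigma$-weight of $G^0$ is $O(2^{-k(1-\sigma)})$, and for $\sigma=\theta$ it is at most $\eta/(4C_*)$. The other bounds in \eqref{eq:wts} grow by a factor of at most $2^k$. Hence the untreated volume tends to zero and the weights are summable, with the stated bounds.
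\end{proof}

The next construction is the central one. It produces lenses on which the gradient is $-\omega tX$, coated by layers of volume fraction about $\omega$. Inside the lenses, thin needles remove a further amount $tqD$. The influence $g$ of the coating decays exponentially into the lenses, and all errors are small relative to $g$.

\begin{lem}\label{lem:lens}
Let $\epsilon,\eta\in(0,1)$. There is $C_0=C_0(n,\theta,\epsilon,\eta)$ with the following property. Given $\omega,\kappa,\eta'\in(0,1)$ and $\bar q\ge1$, there are $g_0,t_0>0$ such that for all $t\in(0,t_0]$, all $q\in[0,\bar q]$ and all rank-one $X,D\in\V$ of norm at most $\bar q$ there is a perturbation with four classes of cells.
\begin{itemize}
\item[(1)] Cells with $|H-(1-\omega)tX|\le\epsilon t|X|$, of $\theta$-weight at most $C_0\omega^{1-\theta}$.
\item[(2)] Cells with $|H|\le\epsilon\omega t|X|$, of $\theta$-weight at most $\eta$.
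\item[(3)] Cells $G$ with
\begin{equation}\label{eq:tail}
H=t(1-g)(-\omega X-qD)+tg(\bar H+\zeta qD+E).
\end{equation}
Here $g=g_G\in[g_0,1]$, $\zeta\in[0,4]$, $|E|\le\kappa$, and $t\bar H$ is a convex combination of matrices as in (1) and (2). These cells satisfy $\sum_GW_\theta(G)g_G^{1-\theta}\le\eta'$.
\item[(4)] Cells for which $H-D$ has the form \eqref{eq:tail}, of $\sigma$-weight at most $C_\sigma t^{1-\sigma}$.
\end{itemize}
The total $\sigma$-weight is at most $C_\sigma$, and $C_\sigma$ does not depend on $t,q,X,D$.
\end{lem}

\begin{proof}
\emph{Step 1: The lenses.} Take $\Psi$ from \eqref{eq:Psi} with $\lambda=1-\omega$, and put $\Psi_0=\Psi+\frac12\lambda(1-\lambda)\tau^2$. Then $\Psi_0=\frac12\omega z^2$ on $G^+$. Thus $\Psi_0$ vanishes with its gradient on the boundary of $(0,1)^n$. We restrict $\Psi_0$ and the sets $G^\pm,G^0$ to this cube and extend $\Psi_0$ by zero. The field $v_0=-t(X-X^t)\nabla\Psi_0$ satisfies
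\[
\nabla v_0=\begin{cases}-\omega tX&\text{on }G^+,\\ (1-\omega)tX+O(t|X|w/T)&\text{on }G^-,\\ O(\omega t|X|w/T)&\text{elsewhere.}\end{cases}
\]
Add a shell of thickness $T$ around the cube, include it in $G^0$, and rescale to a unit cube $Q$. The bounds \eqref{eq:wts} persist. Fix $w,T$, depending only on $n,\theta,\epsilon,\eta$, so that $w/T$ is a small multiple of $\epsilon$ and $W_\theta(G^0)$ is a small multiple of $\eta$. Let $\Sigma$ be the union of the boundaries of $G^\pm$ and $G^0$. Its $r$-neighbourhood in $Q$ has volume at most $Cr$. From now on constants may depend on $w,T,\bar q$, but not on $t$ or on the parameter $h$ introduced next.

\emph{Step 2: Mollification.} Let $k$ be the multiple of $\exp(-\sqrt{1+|x|^2})$ with integral one, so that $|\nabla k|+|\nabla^2k|\le Ck$. Put $k_h=h^{-n}k(\cdot/h)$ and $g=1_{\R^n\setminus G^+}*k_h$. Then
\[
|\nabla g|\le Cg/h,\qquad|\nabla^2g|\le Cg/h^2,\qquad g\le Ce^{-\dist(\cdot,\Sigma)/(2h)}\ \text{ on }G^+ .
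\]
Also $g\ge g_0(h)>0$ on $Q$. We have
\[
\nabla v_0*k_h=-(1-g)\omega tX+gt\bar H,
\]
where $t\bar H(x)$ is an average of values of $\nabla v_0$ outside $G^+$. The derivative of this function is $(\nabla v_0+\omega tX)*\nabla k_h=O(tg/h)$.

Fix $\chi\in C_c^\infty(Q)$ which equals one near the original cube, and set $v_1=-t(X-X^t)\nabla(\chi\,\Psi_0*k_h)$. Where $\chi\neq1$, the function $\Psi_0*k_h$ and its derivatives tend to zero as $h\to0$, and $g$ tends to one. Hence $\nabla v_1=\nabla v_0*k_h+o(1)\,tg|X|$, uniformly as $h\to 0$.

\emph{Step 3: The needles.} Choose a smooth $\varphi$ on $[0,1]$ with $0\le\varphi(f)\le f$, with $\varphi=0$ on $[0,\frac14]$, and with $\varphi(f)=f$ on $[\frac34,1]$. Then $\varphi(1-g)=1-g-\zeta g$ with $\zeta\in[0,4]$. Let $\psi=tq\,\varphi(1-g)$. For small $h$ this function has compact support in $Q$, and $|\nabla\psi|\le Ctg/h$, $|\nabla^2\psi|\le Ctg/h^2$. We take $t_0$ so small that $\psi\le\frac12$ and $h|\nabla\psi|\le1$.

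Write $D=a'\otimes b'$ with $|b'|=1$. For $0<w'\le h$ let $z'=\dist(x\cdot b',w'\Z)$ and
\[
\Phi=\tfrac12\big(\tfrac12w'\psi-z'\big)_+^2-\tfrac12\psi\big(\tfrac12w'-z'\big)^2,\qquad G'=\{z'<\tfrac12w'\psi\}.
\]
The $z'$-derivative of $\Phi$ vanishes at $z'=0$ and $z'=w'/2$, so $\Phi\in C^{1,1}$. Moreover
\[
\nabla^2\Phi=(1_{G'}-\psi)\,b'\otimes b'+O(w'|\nabla\psi|+w'^2|\nabla^2\psi|).
\]
Thus $v=v_1+(D-D^t)\nabla\Phi$ is divergence-free, has compact support in $Q$, and satisfies
\begin{equation}\label{eq:gradv}
\nabla v-1_{G'}D=t(1-g)(-\omega X-qD)+tg\big(\bar H+\zeta qD+O(w'/h)+o(1)\big).
\end{equation}

\emph{Step 4: The cells.} Consider the Whitney cubes of $G^-$ and $G^0$, taken from the dyadic grid of $Q$, whose side is at least $\Lambda_0h$. Fix $\Lambda_0\geq1$ large, independently of $h$. Then $\psi=0$ on these cubes, and for small $h$ the gradient $\nabla v$ obeys there the bounds of Step 1 with larger absolute constants. Lemma \ref{lem:flat}, applied in each such cube, gives the classes (1) and (2). Their weights are bounded by \eqref{eq:wts}.

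Let $h$ and $w'$ be powers of two. The rest of $Q$ consists of dyadic cubes of side $w'$, contained in $G^+\cup\{\dist(\cdot,\Sigma)\le C\Lambda_0h\}$. If $w'/h$ is small, then on each of them $g$ varies by a factor of at most two, and the right-hand side of \eqref{eq:gradv} oscillates by at most $(Cw'/h+o(1))tg$. Apply Lemma \ref{lem:flat} separately in the parts of each small cube outside and inside $G'$. For a fixed small ratio $w'/h$ and small $h$ this gives the classes (3) and (4), where $g_G$ is the value of $g$ at the centre of the cube.

In a small cube, $\partial G'$ lies in boundedly many Lipschitz graphs, and $G'$ has volume $O(tw'^n)$. By Lemma \ref{lem:weight}(i), the two parts have $\sigma$-weights at most $Cw'^{\,n-\sigma}$ and $Ct^{1-\sigma}w'^{\,n-\sigma}$. This gives the bounds on $\sigma$-weights. Finally, the decay of $g$ in $G^+$ and the bound on the neighbourhoods of $\Sigma$ give
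\[
\sum_{\text{class (3)}}W_\theta(G)g_G^{1-\theta}\le Cw'^{-\theta}\int_{\text{small cubes}}g^{1-\theta}\,dx\le C(\Lambda_0)\,w'^{-\theta}h .
\]
As $w'/h$ is fixed, the right-hand side is $O(h^{1-\theta})$. It is at most $\eta'$ for small $h$.
\end{proof}

\section{The Convex Integration Algorithm}\label{sec:alg}

In this section we assume (A1) and (A2). Let $V(t_1,t_2)$ be the set of $M\in U$ for which all but one of the coordinates $\mu_l(M)$ lie in $[t_1,t_2]$. We write $V(t)=V(t,2t)$. This set lies within distance $Ct$ of $K$.

\subsection{Lowering coordinates by lamination}

\begin{lem}\label{lem:red}
Let $\Lambda\ge1$ and $\eta\in(0,1)$. Let $M\in U$ have largest coordinate $\mu_i(M)$, let $J$ be a nonempty set of indices different from $i$, and put $r=\sum_{l\in J}\mu_l(M)$. Suppose that
\[
\epsilon\ge r/\Lambda,\qquad2\epsilon\le\nu_l\le\tfrac12\min_k\mu_k(M)\quad(l\in J),
\]
and put $\nu_l=\mu_l(M)$ for $l\notin J\cup\{i\}$. Then $M$ has a pattern whose gradients $N$ lie in $U$ and satisfy $|N-M|\le C$ and $d(N)\le d(M)+Cr$, where $C=C(K)$. Its cells are of two kinds.
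\begin{itemize}
\item[(i)] \emph{Bulk cells} satisfy $|N-M|\le Cr$ and $|\mu_l(N)-\nu_l|\le\epsilon$ for $l\ne i$. Apart from a family of $\theta$-weight at most $\eta$, they have a common gradient $M'$ with $\mu_l(M')=\nu_l$ for $l\ne i$.
\item[(ii)] On \emph{needle cells}, all but one of the coordinates of $N$ lie within $\epsilon$ of the set $\{\nu_l:l\ne i\}$.
\end{itemize}
The two kinds have $\sigma$-weights at most $C'$ and $C'r^{1-\sigma}$ respectively, where $C'=C'(K,\theta,\sigma,\Lambda,\eta)$. For $\sigma=\theta$ one can take $C'=C(K,\theta)(\Lambda/\eta)^\alpha$ with $\alpha=\alpha(n,\theta)$.
\end{lem}

\begin{proof}
Set $\nu_i=\min_{l\in J}\nu_l$. We split $M$ along a finite tree, treating the indices $j\in J$ one after another. Each matrix $N$ of the tree has a \emph{carrier} index $k$ with $\mu_k(N)\ge1/m$. Initially $k=i$. Among $i$ and the indices already treated, every $l\ne k$ satisfies $\mu_l(N)=\nu_l$. The remaining coordinates are those of $M$. To treat $j$, put
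\[
A=N+(\mu_k(N)-\nu_k)D_{kj}^\pm,\qquad B=N-(\mu_j(N)-\nu_j)D_{kj}^\pm ,
\]
with the sign from \eqref{eq:sign}, so that $d(A)\le d(N)$. The carriers of $A$ and $B$ are $j$ and $k$ respectively. Since $\mu_k(N)-\nu_k\ge1/(2m)$, we have $N=\lambda A+(1-\lambda)B$ with
\begin{equation}\label{eq:small}
\lambda\le Cr,\qquad|B-N|=\lambda|A-B|\le Cr .
\end{equation}

We realise each splitting by Lemma \ref{lem:lam}, with $X=A-B$ and accuracy $\epsilon'=c/\Lambda$. The perturbation is added in every cell that corresponds to $N$, whether or not its gradient is exactly $N$. For small $c=c(K)$, the accumulated error is at most $r/\Lambda\le\epsilon$ in norm and in each coordinate. The bulk cells are those that follow $B$ at every step, and $M'$ is the end of this branch. Every other cell belongs to $\mathcal G^+$ at least once, which gives the factor $r^{1-\sigma}$.

It remains to choose the parameter $\eta$ of Lemma \ref{lem:lam}. At the $k$-th step we use a value $\eta_k$ on the cells that have so far followed $B$ without error, and the value $\frac12$ on all other cells. The bulk cells whose first error occurs at step $k$ then have $\theta$-weight at most
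\[
C\eta_k\,\epsilon'^{-m\alpha_0}\prod_{k'<k}\eta_{k'}^{-\alpha_0}.
\]
Choose $\eta_1,\eta_2,\dots$ successively as powers of a small multiple of $\eta/\Lambda$, so that the sum of these terms is at most $\eta$. All $\theta$-weights are then polynomial in $\Lambda/\eta$.
\end{proof}

If $J$ contains all $l\ne i$ and $0<t'\le\frac13\min_k\mu_k(M)$, we can take $\nu_l=3t'/2$, $\epsilon=t'/2$, $\Lambda=2r/t'$ and $\eta=\frac12$. All gradients then lie in $V(t')$. We call this pattern the \emph{reduction to $V(t')$}.

\subsection{Induction over the faces}
Fix a well $i$ and let $\NN$ be the set of indices $l\neq i$. Given $t>0$, we describe matrices near this well by the scaled coordinates $\xi(M)=(\mu_l(M)/t)_{l\in\NN}$. The parameter $t$ is always chosen last.

\begin{defi}\label{def:scheme}
Let $S\subset(0,\infty)^\NN$ be compact. A \emph{scheme} on $S$ assigns a pattern to every sufficiently small $t$ and every $M$ near the $i$-th well with $\xi(M)\in S$. Its cells are divided into bulk and needle cells, and the following hold with constants independent of $t$ and $M$.
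\begin{itemize}
\item[(S1)] All gradients satisfy $N\in V(t/C,Ct)$, $|N-M|\le C$ and $d(N)\le d(M)+Ct$.
\item[(S2)] The bulk cells satisfy $|N-M|\le Ct$ and have $\sigma$-weight at most $C_\sigma$ for every $\sigma$.
\item[(S3)] The needle cells have $\sigma$-weight at most $C_\sigma t^{1-\sigma}$ for every $\sigma$.
\end{itemize}
A scheme is \emph{final} if on each bulk cell $G$ we have $\xi(N)\in[\rho_G,2\rho_G]^\NN$ for some $\rho_G\le\frac12$. We set
\[
\E(S)=\inf_{\text{final schemes}}\ \sup_{t,M}\ \sum_{G\text{ bulk}}W_\theta(G)\rho_G^{1-\theta}.
\]
\end{defi}

Inserting finitely many schemes in the bulk cells of a scheme gives a scheme. Suppose that each bulk cell $G$ of a scheme on $S$ has $\xi(N)\in S_G$, where $S_G$ ranges over a fixed finite list of compact sets. Then
\begin{equation}\label{eq:comp}
\E(S)\le C_*\sup_{t,M}\sum_{G\text{ bulk}}W_\theta(G)\,\E(S_G).
\end{equation}
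For $\rho\le\min(1,R)$, the reduction to $V(\rho t/3)$ is a final scheme on $[\rho,R]^\NN$. Hence
\begin{equation}\label{eq:apriori}
\E([\rho,R]^\NN)\le C(R/\rho)^\alpha\rho^{1-\theta}.
\end{equation}
Our aim is to prove that $\E([1,2]^\NN)=0$. For $I\subset\NN$ we consider the following region near the face $\{\xi_l=0\text{ for }l\notin I\}$:
\[
S_I(\rho,L)=\big\{\xi:\ \rho\le\xi_l\le L\rho\ \ (l\notin I),\quad L^{-1}+\rho\le\xi_l\le L-\rho\ \ (l\in I)\big\}.
\]

\begin{lem}\label{lem:step}
Let $j\in I\subset\NN$, $L\ge1/\beta$ and $\eta\in(0,1)$. There is $C_1$ such that for every $\rho<1/(2L)$ there is $L'\geq 1$ with the following property. For every $\eta'>0$ there are $g_0>0$ and a scheme on $S_I(\rho,L)$ whose bulk cells are of three types.
\begin{itemize}
\item[(a)] Cells with $\xi\in S_I(\beta\rho,L)$, of $\theta$-weight at most $\eta$.
\item[(b)] Cells with $\xi\in[\beta/L,2L]^\NN$, of $\theta$-weight at most $C_1\rho^{1-\theta}$.
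\item[(c)] Cells $G$ for which, with some $g_G\in[g_0,1]$, we have $\xi_l\in[1/L',L']$ for $l\in I\setminus\{j\}$ and $\xi_l\in[g_G/L',L'g_G]$ for all other $l$. They satisfy $\sum_GW_\theta(G)g_G^{1-\theta}\le\eta'$.
\end{itemize}
\end{lem}

\begin{proof}
Write $X=X_{ij}$, $\dot\mu(X)=(\dot\mu_l(X))_{l\in\NN}$ and $J=\NN\setminus I$. Apply Lemma \ref{lem:red} with
\[
\nu_l=\tfrac12\rho t\,\dot\mu_l(X)\quad(l\in J),\qquad\epsilon=\beta\rho t,\qquad\Lambda=mL/\beta ,
\]
and with $\eta/2$ in place of $\eta$. If $J$ is empty, skip this step and put $M'=M$. Every point within $\beta\rho$ of $\xi(M')$ in the maximum norm lies in $S_I(\beta\rho,L)$. So the bulk cells with gradient different from $M'$ are of type (a). The cells with gradient $M'$ have $\theta$-weight bounded independently of $\rho$.

Define
\[
\xi^A=\xi(M')-\tfrac\rho2\dot\mu(X),\qquad\xi^B=\xi^A+\tfrac1{2L}\dot\mu(X).
\]
Then $\xi^A_l=0$ for $l\in J$, $\xi^A_l\in[1/L,L]$ for $l\in I$, and $\xi^B\in[2\beta/L,L+1]^\NN$. In the cells with gradient $M'$ we add the perturbation of Lemma \ref{lem:lens}, with $X/(2L)$ in place of $X$ and
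\[
\omega=L\rho,\qquad D=\gamma D_{ij}^\pm,\qquad q=\xi^A_j/\gamma .
\]
The number $\gamma\in[\frac12,1]$ is fixed below, and the sign is given by \eqref{eq:sign} for $M'$. Note that $\dot\mu(qD)=\xi_j^Ae_j$ does not depend on $\gamma$.

Take the accuracy $\epsilon$ in Lemma \ref{lem:lens} small, depending only on $K$. Then class (1) has $\xi$ within $\beta/L$ of $\xi^B$, and class (2) has $\xi$ within $\beta\rho$ of $\xi(M')$. These classes are therefore of types (b) and (a). Take the parameter $\eta$ of Lemma \ref{lem:lens} so small that class (2) has total $\theta$-weight at most $\eta/2$ after insertion. This choice does not depend on $\rho$, so class (1) has total $\theta$-weight at most $C_1\rho^{1-\theta}$.

On class (3), formula \eqref{eq:tail} gives
\[
\xi=(1-g)(\xi^A-\xi_j^Ae_j)+g\bar\xi,\qquad\bar\xi=\xi(M'+t\bar H)+\zeta\xi^A_je_j+O(\kappa).
\]
By convexity, $\xi(M'+t\bar H)\in[\beta\rho,2L]^\NN$. Choosing $\kappa$ to be a small multiple of $\beta\rho$, we obtain $\bar\xi\in[\beta\rho/2,7L]^\NN$. Thus class (3) is of type (c), with $L'=7L/(\beta\rho)$. The required bound on the weights follows by taking the parameter $\eta'$ of Lemma \ref{lem:lens} small.

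The cells of class (4) are declared needle cells. Their gradients are $N+\gamma D_{ij}^\pm$ with $N$ as in class (3), so that $1-mL't\le\mu_i(N)\le1$. We take $\gamma=1-2mL't$. Then their $i$-th coordinate lies in $[mL't,2mL't]$, and their coordinates with $l\ne i,j$ are those of $N$. Together with \eqref{eq:sign} this gives (S1). Properties (S2) and (S3) follow from the weight bounds in Lemmas \ref{lem:red} and \ref{lem:lens}.
\end{proof}

\begin{prop}\label{prop:faces}
For every $I\subset\NN$ and $L\ge1/\beta$ there is $C$ such that $\E(S_I(\rho,L))\le C\rho^{1-\theta}$ for all sufficiently small $\rho$. In particular, $\E([1,2]^\NN)=0$.
\end{prop}

\begin{proof}
We argue by induction on the cardinality of $I$. For $I=\emptyset$ the claim is \eqref{eq:apriori}. Let $j\in I$, put $f(\rho)=\E(S_I(\rho,L))$, and apply Lemma \ref{lem:step} with $\eta=\beta^\alpha/(2C_*)$.

A cell of type (c) with $2^{-k-1}\le g_G\le2^{-k}$ has its coordinates in the set $S_G=S_{I\setminus\{j\}}(2^{-k-1}/L',2L'^2)$ once $k$ is large in terms of $L'$. For the remaining $k$ we take $S_G=[2^{-k-1}/L',L']^\NN$. Only finitely many $k$ occur, because $g_G\ge g_0$. The induction hypothesis and \eqref{eq:apriori} give $\E(S_G)\le C''g_G^{1-\theta}$, where $C''$ depends on $L'$ but not on $\eta'$. Now \eqref{eq:comp} yields
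\[
f(\rho)\le\tfrac12\beta^\alpha f(\beta\rho)+C_*C_1\,\E([\beta/L,2L]^\NN)\,\rho^{1-\theta}+C_*C''\eta' .
\]
Let $\eta'\to0$. By \eqref{eq:apriori}, the coefficient of $\rho^{1-\theta}$ is finite, and $f(\rho)\le C\rho^{-\alpha}$. Iterating $k$ times, we obtain
\[
f(\rho)\le C2^{-k}\rho^{-\alpha}+C\rho^{1-\theta},
\]
with $C$ independent of $k$. Letting $k\to\infty$ completes the induction. The last assertion follows because $[1,2]^\NN\subset S_\NN(\rho,L)$ for all small $\rho$.
\end{proof}

\subsection{The iteration and its convergence}

\begin{prop}\label{prop:key}
Let $\theta,\eta\in(0,1)$. There are constants $t_0,C,C_\sigma$ such that every $M\in V(t)$ with $t\le t_0$ has a pattern with the following properties. Its cells $G$ have gradients $N_G\in V(t_G)$ with $t_G\le t/2$ and $d(N_G)\le d(M)+Ct$. Moreover
\begin{equation}\label{eq:contr}
\sum_GW_\theta(G)(t_G/t)^{1-\theta}\le\eta ,
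\end{equation}
and for every $\sigma\in(0,1)$,
\begin{equation}\label{eq:cost}
\sum_GW_\sigma(G)\le C_\sigma,\qquad\sum_GW_\sigma(G)|N_G-M|\le C_\sigma t^{1-\sigma}.
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{prop:faces}, each well has a final scheme on $[1,2]^\NN$ for which the bulk cells, with $t_G=\rho_Gt$, contribute at most $\eta/2$ to \eqref{eq:contr}. The needle cells have gradients in $V(t/C,Ct)$. In each of them we insert the reduction to $V(t/(3C))$, for which $\Lambda$ is bounded independently of $t$. The resulting cells still have $\sigma$-weight $O(t^{1-\sigma})$. Their contribution to \eqref{eq:contr} is therefore at most $\eta/2$ for small $t_0$. The other claims follow from (S1)--(S3) and Lemma \ref{lem:red}.
\end{proof}

For $l\ge2$ apply Proposition \ref{prop:key} with $\theta=\theta_l=1-1/l$ and $\eta=1/(4C_*)$. Call the resulting patterns the patterns of \emph{order} $l$. Let $t^{(l)}$ be their threshold $t_0$, and let $C^{(l)}$ be the largest of their constants $C,C_{\theta_2},\dots,C_{\theta_l}$. Choose a nondecreasing unbounded sequence of integers $l(k)\ge2$, $k\ge0$, which grows so slowly that
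\[
2^{-k}\le t^{(l(k))}\quad\text{and}\quad C^{(l(k))}\le2^{k/2}\qquad\text{whenever }l(k)>2 .
\]

\begin{alg}\label{alg}
Let $M\in U$ and $t_*=\min\{t^{(2)},\frac13\min_l\mu_l(M)\}$.
\begin{itemize}
\item[(a)] Initialisation: Obtain $u_0$ from the map $Mx$ by inserting in $\Omega$ the reduction to $V(t_*)$.
\item[(b)] Replacement: Suppose that each cell $G$ of $u_k$ has its gradient in $V(t_G)$ with $t_G\le2^{-k}t_*$. Obtain $u_{k+1}$ by inserting in each cell the pattern of order $l(k)$ for its gradient.
\end{itemize}
\end{alg}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
The choice of $l(k)$ and the bound $t_G\le t/2$ in Proposition \ref{prop:key} show that the algorithm is well defined. In step $k$ the function $d$ increases by at most $C^{(l(k))}2^{-k}t_*$, which is summable. Hence the maps $u_k$ are uniformly Lipschitz. They equal $Mx$ outside $\Omega$, and $\dist(\nabla u_k,K)\le C2^{-k}$ a.e. in $\Omega$.

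Fix $\sigma=\theta_l$ and let
\[
E_k=\sum_{G\text{ cell of }u_k}W_\sigma(G)\,t_G^{1-\sigma}.
\]
We have $W_\sigma(\Omega)<\infty$ by Lemma \ref{lem:weight}(i). By Lemma \ref{lem:red}, \eqref{eq:cost} and Lemma \ref{lem:weight}(ii), every $E_k$ is finite and every $\nabla u_k-M$ lies in $W^{\sigma,1}(\R^n)$. The left-hand side of \eqref{eq:contr} increases with the exponent. So for all $k$ with $l(k)\ge l$ we obtain
\[
E_{k+1}\le\tfrac14E_k,\qquad\|\nabla u_{k+1}-\nabla u_k\|_{W^{\sigma,1}(\R^n)}\le C\,C^{(l(k))}E_k .
\]
Since $C^{(l(k))}\le C2^{k/2}$, the sequence $\nabla u_k-M$ converges in $W^{\sigma,1}(\R^n)$. This holds for every $\sigma=\theta_l$, and hence for every $\sigma<1$. The limit $u$ is Lipschitz and solves \eqref{eq:incl}, because $K$ is closed.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The case $K=O(n)$}
Here $\inte(K^{lc})=\{M:\|M\|<1\}$, where $\|\cdot\|$ is the operator norm. We use the following theorem of Brehm \cite{Br81}.
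\begin{quote}
\emph{Every $1$-Lipschitz map from a finite subset of $\R^n$ to $\R^n$ extends to a continuous map of $\R^n$ which is an affine isometry on each member of a locally finite decomposition into convex polyhedra.}
\end{quote}
The extension is again $1$-Lipschitz. A related use of this theorem, with an inexact boundary layer, appears in \cite{NPP26}. We combine it with a colouring and finiteness argument of the kind used for quasiconformal extension in \cite{TV82}.

\begin{prop}\label{prop:On}
If $\|M\|<1$, then \eqref{eq:incl} with $K=O(n)$ has a Lipschitz solution with $\nabla u-M\in W^{\sigma,1}(\R^n)$ for all $\sigma<1$.
\end{prop}

\begin{proof}
Let $\kappa=1-\|M\|$. Colour the closed Whitney cubes of $\Omega$ with $N=12^n+1$ colours so that touching cubes have different colours. Cubes that do not touch are at distance at least a quarter of the larger side length. Put $\epsilon_k=\frac\kappa8(\frac\kappa{20})^{N-k}$ for $0\le k\le N$. We define $u$ colour by colour, so that after step $k$ the following hold.
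\begin{itemize}
\item[(i)] The map $u$ is $1$-Lipschitz on the union of the cubes of colour at most $k$.
\item[(ii)] On a cube $Q$ of colour $k$ we have $|u-Mx|\le\epsilon_k\ell(Q)$, and $u$ is an affine isometry on each of finitely many convex polytopes which partition $Q$.
\item[(iii)] Rescaled to the unit cube, the maps $u-Mx$ and these partitions belong to a finite list.
\end{itemize}

Let $Q$ have colour $k$, and let $E$ be the union of the cubes of lower colour that touch $Q$. On $E$ we have $|u-Mx|\le r:=4\epsilon_{k-1}\ell(Q)$. Take a finite $r$-net of $Q$ which, after rescaling, depends only on $k$. Let $Y$ consist of the points of the net at distance at least $r/\kappa$ from $E$. Prescribe the value $My$ at each $y\in Y$, and the value $u(x)$ at each vertex $x$ of the polytopes in $E$. These data are $1$-Lipschitz, because
\[
|u(x)-My|\le(1-\kappa)|x-y|+r\le|x-y| .
\]
Let $\tilde u$ be an extension given by Brehm's theorem. A $1$-Lipschitz map that agrees with an isometry at two points agrees with it on the segment between them. Hence $\tilde u=u$ on $E$. Every point of $Q$ is within $2r/\kappa$ of $E\cup Y$, so $|\tilde u-Mx|\le5r/\kappa=\epsilon_k\ell(Q)$ on $Q$. We set $u=\tilde u$ on $Q$, which gives (ii).

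Property (i) holds by construction for points in equal or touching cubes. For points $x,y$ in cubes that do not touch,
\[
|u(x)-u(y)|\le(1-\kappa)|x-y|+8\epsilon_N|x-y|=|x-y| .
\]
By induction, only finitely many sets of data occur after rescaling. Using one fixed extension for each of them gives (iii).

By (i) and (ii), $u-Mx$ extends by zero to a Lipschitz map, and $\nabla u\in O(n)$ a.e. in $\Omega$. By (iii), the polytopes have $\sigma$-weight at most $C\sum_Q\ell(Q)^{n-\sigma}\le CW_\sigma(\Omega)<\infty$. Lemma \ref{lem:weight}(ii) completes the proof.
\end{proof}

\subsection{The hexagonal-to-rhombic and the cubic-to-orthorhombic transformation}

\begin{lem}\label{lem:check}
The set $K_h$, and the set $K_{co}$ for every $\delta\ne0$, satisfy the assumptions of Section \ref{sec:ass}.
\end{lem}

\begin{proof}
A symmetric matrix whose nonzero eigenvalues are $\pm\lambda$, with unit eigenvectors $f_1,f_2$, is the symmetric part of $\lambda(f_1+f_2)\otimes(f_1-f_2)\in\V$. This applies to all nonzero trace-free symmetric $2\times2$ matrices. For $K_h$ it gives (A1), and it gives (A2) with $e(X_{ij})=e^{(l)}-e^{(i)}$, where $l$ is the third index.

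In three dimensions it applies to the nonzero trace-free symmetric matrices of determinant zero. For $K_{co}$ we may assume $\delta>0$. The wells are affinely independent, and for symmetric $Y\in\V$,
\[
\dot\mu_{1,2}(Y)=-\frac{Y_{33}}6\pm\frac{Y_{12}}{2\delta},\quad
\dot\mu_{3,4}(Y)=-\frac{Y_{22}}6\pm\frac{Y_{13}}{2\delta},\quad
\dot\mu_{5,6}(Y)=-\frac{Y_{11}}6\pm\frac{Y_{23}}{2\delta}.
\]
By permutations and reflections of the axes it suffices to consider the pairs $\{1,2\}$ and $\{1,3\}$. Both $e^{(1)}-e^{(2)}$ and $e^{(1)}-e^{(3)}$ have determinant zero, which gives (A1). For (A2) we take, respectively,
\[
Y=\begin{pmatrix}-1&1&0\\1&-1&0\\0&0&2\end{pmatrix},\qquad
Y=\begin{pmatrix}-1&-z&-y\\-z&2&0\\-y&0&-1\end{pmatrix},
\]
where $y=1+\delta$ and $z=\sqrt{2y^2-2}$. Both matrices have trace and determinant zero. For the first, $\dot\mu_3=\dots=\dot\mu_6=\frac16$. For the second,
\[
\dot\mu_5=\dot\mu_6=\frac16,\qquad\dot\mu_2=\frac16+\frac z{2\delta}>0,\qquad\dot\mu_4=-\frac13+\frac y{2\delta}>0 .\qedhere
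\]
\end{proof}

\subsection{The nonlinear two-well problem}
For $K=K_{tw}$ we use the coordinates
\[
\mu_1(F)=1-|Fe_1|^2,\qquad\mu_2(F)=1+\delta^2-|Fe_2|^2 .
\]
The relative interior of $K^{lc}$ is $U=\{F:\det F=1,\ \mu_1(F)>0,\ \mu_2(F)>0\}$, see \cite{BJ92,DPR20}. This set is bounded, so we put $d\equiv0$. Let $V(t_1,t_2)$ consist of the $F\in U$ with both coordinates in $[t_1,t_2]$. Since $(Fe_1\cdot Fe_2)^2=|Fe_1|^2|Fe_2|^2-1$, the set $V(t)$ lies within distance $Ct$ of $K$. For both wells we take $\NN=\{1,2\}$.

Let $E_1=e_2\otimes e_1$ and $E_2=e_1\otimes e_2$. If $\{l,l'\}=\{1,2\}$, multiplication from the right by $Id+sE_l$ leaves $\mu_{l'}$ unchanged, and
\begin{equation}\label{eq:quad}
\mu_l(F(Id+sE_l))=\mu_l(F)-2s\,Fe_1\cdot Fe_2-s^2|Fe_{l'}|^2 .
\end{equation}

We turn perturbations into area-preserving maps by the classical method of generating functions. Let $v$ be a perturbation on a square $Q$ with $|\partial_1v_1|\le\frac12$. The map $\Gamma(z)=(z_1-v_1(z),z_2)$ is bi-Lipschitz on $\R^2$ and is the identity outside $Q$. Define $y$ by $y(\Gamma(z))=(z_1,z_2+v_2(z))$. If $\nabla v=H$ on a cell $G$, then $\nabla y=\Theta_2(H)$ on $\Gamma(G)$, where
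\[
\Theta_2\begin{pmatrix}b&c\\a&-b\end{pmatrix}=\frac1{1-b}\begin{pmatrix}1&c\\a&ac+(1-b)^2\end{pmatrix}.
\]
Thus $Fy$ is a pattern for $F$ with gradients $F\Theta_2(H)$. The weights change by a factor bounded in terms of $\|\nabla v\|_{L^\infty}$. Exchanging the axes gives a second map $\Theta_1$. For $l=1,2$ we have
\begin{equation}\label{eq:Theta}
\begin{gathered}
\det\Theta_l(H)=1,\qquad\Theta_l(H)=Id+H+O(|H|^2),\\
\Theta_l(H+sE_l)=\Theta_l(H)(Id+sE_l).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:tw}
The conclusion of Theorem \ref{thm:gen} holds for $K_{tw}$ and every $M\in U$.
\end{prop}

\begin{proof}
Apart from the facts just recorded, Section \ref{sec:alg} uses the wells only through Lemmas \ref{lem:red} and \ref{lem:step}. We prove both for $K_{tw}$. In their statements, ``$l\ne i$'' now means $l\in\{1,2\}$, and ``all but one of the coordinates'' means both coordinates.

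\emph{Lemma \ref{lem:red}.} This lemma is used only when $J=\{1,2\}$ or when $M$ is close to a well. We treat the indices $l\in J$ in turn. For a matrix $N$ of the tree, the quadratic polynomial \eqref{eq:quad} takes the value $\nu_l$ at two points $s_A,s_B$ of opposite sign. We label them so that $|s_B|\le|s_A|$. They are bounded, since $|Ne_{l'}|^2\ge(1+\delta^2)^{-1}$. The successors of $N$ are $N(Id+s_AE_l)$ and $N(Id+s_BE_l)$. We put
\[
X=(s_A-s_B)E_l,\qquad\lambda=\frac{s_B}{s_B-s_A},
\]
so that $(1-\lambda)X=s_AE_l$ and $-\lambda X=s_BE_l$.

Near a well, $|Ne_1\cdot Ne_2|\ge|\delta|/2$. Hence $|s_B|\le Cr$ and $|s_A|\geq 1/C$, so $\lambda\le Cr$ and $\lambda|X|\le Cr$, as in \eqref{eq:small}. If $J=\{1,2\}$ and $M$ is not near a well, then $r\ge1/C$ and these bounds are trivial.

We realise the splitting by Lemma \ref{lem:lam} and the map $\Theta_l$. By \eqref{eq:Theta}, the gradient is multiplied from the right by a matrix of determinant one within $C\epsilon'r$ of $Id+s_AE_l$ or $Id+s_BE_l$. It is multiplied by exactly $Id+s_BE_l$ where $H=-\lambda X$. The errors and weights are now estimated as in the proof of Lemma \ref{lem:red}.

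\emph{Lemma \ref{lem:step}.} Consider the well $SO(2)F_\pm$ and put $\dot\mu_l(H)=-2F_\pm e_l\cdot F_\pm He_l$. If $M'$ is within $O(t)$ of this well and $H=O(t)$, then \eqref{eq:Theta} gives
\begin{equation}\label{eq:lin}
\mu_l(M'\Theta_j(H))=\mu_l(M')+\dot\mu_l(H)+O(t^2).
\end{equation}
The matrices $D_l=\mp E_l/(2\delta)$ satisfy $\dot\mu_l(D_l)=1$ and $\dot\mu_{l'}(D_l)=0$. We repeat the proof of Lemma \ref{lem:step} with
\[
\beta=\tfrac14,\qquad X=D_{j'},\qquad D=\gamma D_j,\qquad q=\xi^A_j/\gamma ,
\]
and we transform the perturbation of Lemma \ref{lem:lens} by $\Theta_j$. Here $\gamma\in[\gamma_*/2,\gamma_*]$ and $\gamma_*=4\delta^2/|F_\pm e_{j'}|^2$. The transformation is admissible, because the diagonal entries of the gradient are $O(t)$.

By \eqref{eq:lin}, the scaled coordinates of the classes (1)--(3) differ by $O(t)$ from those computed in the linear case. We halve the parameters $\epsilon$ and $\kappa$ of Lemma \ref{lem:lens}, which leaves a margin of order $\beta\rho g_0$. Since $t$ is chosen last, the types (a)--(c) are as before.

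By \eqref{eq:Theta}, a gradient of class (4) equals $N(Id+\gamma D_j)$ with $N$ as in class (3). Its $j'$-th coordinate is that of $N$. By \eqref{eq:quad}, its $j$-th coordinate is $\gamma(1-\gamma/\gamma_*)$ up to an error of at most $C_2t$, where $C_2$ depends only on $L'$ and $\delta$. With $\gamma=\gamma_*-3C_2t$, this coordinate lies in $[C_2t,4C_2t]$ for small $t$. This proves (S1), and (S2), (S3) follow as before.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
In the cases (b) and (c) we have $\inte(K^{lc})\subset U$. Hence Proposition \ref{prop:On}, Theorem \ref{thm:gen} with Lemma \ref{lem:check}, and Proposition \ref{prop:tw} give in all four cases a Lipschitz solution for which $f=\nabla u-M$ lies in $W^{\sigma,1}(\R^n)$ for every $\sigma<1$. If $sp<1$, then
\[
\iint\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dx\,dy\le(2\|f\|_{L^\infty})^{p-1}\iint\frac{|f(x)-f(y)|}{|x-y|^{n+sp}}\,dx\,dy<\infty .
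\]
This proves (i).

For (ii), suppose that $u$ solves \eqref{eq:incl} and $\nabla u\in W^{s,p}(\Omega)$ with $sp\ge1$. The connected components $K_j$ of $K$ are at positive distance from each other. So the characteristic functions of the sets $\{\nabla u\in K_j\}$ belong to $W^{s,p}(\Omega)$. An integer-valued function in $W^{s,p}$ with $sp\ge1$ on a connected open set is constant \cite[Appendix B]{BBM00}. Hence $\nabla u$ takes its values in a single well. By Liouville's theorem for Lipschitz maps, or its linear analogue, $u$ is affine in $\Omega$. The boundary condition then forces $M\in K$, which contradicts $M\in\inte(K^{lc})$. \qed

\begin{thebibliography}{DMP08b}

\bibitem[BJ92]{BJ92} J.~M. Ball and R.~D. James. Proposed experimental tests of a theory of fine microstructure and the two-well problem. \emph{Phil. Trans. R. Soc. Lond. A} 338 (1992), 389--450.

\bibitem[BBM00]{BBM00} J.~Bourgain, H.~Brezis and P.~Mironescu. Lifting in Sobolev spaces. \emph{J. Anal. Math.} 80 (2000), 37--86.

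\bibitem[Br81]{Br81} U.~Brehm. Extensions of distance reducing mappings to piecewise congruent mappings on $\R^m$. \emph{J. Geom.} 16 (1981), 187--193.

\bibitem[C08]{C08} S.~Conti. Quasiconvex functions incorporating volumetric constraints are rank-one convex. \emph{J. Math. Pures Appl.} 90 (2008), 15--30.

\bibitem[DaM99]{DaM99} B.~Dacorogna and P.~Marcellini. \emph{Implicit Partial Differential Equations}. Birkh\"auser, 1999.

\bibitem[DMP08a]{DMP08a} B.~Dacorogna, P.~Marcellini and E.~Paolini. Lipschitz-continuous local isometric immersions: rigid maps and origami. \emph{J. Math. Pures Appl.} 90 (2008), 66--81.

\bibitem[DMP08b]{DMP08b} B.~Dacorogna, P.~Marcellini and E.~Paolini. On the $n$-dimensional Dirichlet problem for isometric maps. \emph{J. Funct. Anal.} 255 (2008), 3274--3280.

\bibitem[DPR20]{DPR20} F.~Della Porta and A.~R\"uland. Convex integration solutions for the geometrically nonlinear two-well problem with higher Sobolev regularity. \emph{Math. Models Methods Appl. Sci.} 30 (2020); arXiv:1905.12521.

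\bibitem[DM95]{DM95} G.~Dolzmann and S.~M\"uller. Microstructures with finite surface energy: the two-well problem. \emph{Arch. Ration. Mech. Anal.} 132 (1995), 101--141.

\bibitem[M\v S99]{MS99} S.~M\"uller and V.~\v Sver\'ak. Convex integration with constraints and applications to phase transitions and partial differential equations. \emph{J. Eur. Math. Soc.} 1 (1999), 393--422.

\bibitem[NPP26]{NPP26} G.~G. Nair, D.~Padilla-Garza and M.~Picchi Scardaoni. Nondegenerate gradient Young measures and dimension reduction for nonlinear membranes. arXiv:2609.30411 (2026).

\bibitem[R16]{R16} A.~R\"uland. The cubic-to-orthorhombic phase transition: rigidity and non-rigidity properties in the linear theory of elasticity. \emph{Arch. Ration. Mech. Anal.} 221 (2016), 23--106.

\bibitem[RTZ19]{RTZ19} A.~R\"uland, J.~M. Taylor and C.~Zillinger. Convex integration arising in the modelling of shape-memory alloys: some remarks on rigidity, flexibility and some numerical implementations. \emph{J. Nonlinear Sci.} 29 (2019), 2137--2184.

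\bibitem[RZZ18]{RZZ18} A.~R\"uland, C.~Zillinger and B.~Zwicknagl. Higher Sobolev regularity of convex integration solutions in elasticity: the Dirichlet problem with affine data in $\inte(K^{lc})$. \emph{SIAM J. Math. Anal.} 50 (2018), 3791--3841.

\bibitem[RZZ20]{RZZ20} A.~R\"uland, C.~Zillinger and B.~Zwicknagl. Higher Sobolev regularity of convex integration solutions in elasticity: the planar geometrically linearized hexagonal-to-rhombic phase transformation. \emph{J. Elasticity} 138 (2020), 1--76; arXiv:1610.02529.

\bibitem[Si99]{Si99} W.~Sickel. Pointwise multipliers of Lizorkin--Triebel spaces. In \emph{The Maz'ya Anniversary Collection}, Vol.~2, Birkh\"auser, 1999.

\bibitem[St70]{St70} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem[TV82]{TV82} P.~Tukia and J.~V\"ais\"al\"a. Quasiconformal extension from dimension $n$ to $n+1$. \emph{Ann. of Math.} 115 (1982), 331--348.

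\bibitem[Zh08]{Zh08} S.~Zhang. On the $P_1$ Powell--Sabin divergence-free finite element for the Stokes equations. \emph{J. Comput. Math.} 26 (2008), 456--470.

\end{thebibliography}

\end{document}
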